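\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,theorem}
\newcommand{\proofend}{\hfill $\blacklozenge$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idq}{\mathfrak{q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
{\theorembodyfont{\rmfamily}
 \newtheorem{prob}[equation]{Problem}
 \newtheorem{defi}[equation]{Definition}}

\begin{document}

\title{The exact order of Waring's number\\ for small subgroups of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
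\footnotetext[0]{2020 {\it Mathematics Subject Classification}: Primary 11P05,
Secondary 11H31, 11R18, 52C17.}}

\section{Introduction and results}

Let $\F_q$ be a finite field and $k$ a divisor of $q-1$. The nonzero $k$th
powers form a group $H$ of order $t=(q-1)/k$. We always assume that $H$ lies in
no proper subfield, so that it generates $\F_q$ additively. \emph{Waring's
number} $g(k,q)$ is the least $s$ for which
$$
  a=x_1^k+\dots+x_s^k
$$
is solvable in $\F_q$ for every $a\in\F_q$. If the terms may carry signs, the
least such $s$ is denoted by $\delta(k,q)$. We write $n=\varphi(t)$, and
$\omega(t)$ for the number of primes dividing $t$. Implied constants are
absolute unless a subscript says otherwise.

Much is known when $H$ is large. The Weil bound gives $g(k,q)\le2$ for
$k<q^{1/4}$ (see \cite{Wi}), and sum-product estimates give
$g(k,q)\le 633(2k)^{\log4/\log t}$ for $t>1$ \cite{CoCi}. For prime $q$ and
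$t\ge\log k/(\log\log k)^{1-\varepsilon}$, Konyagin \cite{Ko} proved that
$g(k,q)\ll_\varepsilon(\log k)^{2+\varepsilon}$.

For smaller $H$ the picture is less complete. Continuing work of Bovey
\cite{Bo}, Cipra, Cochrane and Pinner \cite{CCP} showed that for prime $q$ and
\emph{fixed} $t$, the number $g(k,q)$ lies between $c_1(t)q^{1/n}$ and
$c_2(t)q^{1/n}$; see \cite{Ci} for related results in general fields. Exact
values are known in special cases, for instance for prime $q$ when $n=2$
\cite{CCP}, and for prime $t$ when $q=p^{t-1}$ with $p$ prime, where
$g(k,q)=(p-1)(t-1)/2$ \cite{WW}. To our knowledge, the true dependence on $t$
has remained open.

We determine it up to an absolute constant, for all $t$ and for fields of any
degree. With $\ell$ running over primes, put
$$
  D(t)=\prod_{\ell\mid t}\ell^{1/(\ell-1)},\qquad
  B(t)=\left(\frac{t\,n}{D(t)\,\log(2t/n)}\right)^{1/2}.
$$

\begin{theorem}\label{Thm1}
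There are absolute constants $c,C>0$ such that, for all $k$ and $q$,
$$
  c\,B(t)\,q^{1/n}-\frac n2\;\le\;\delta(k,q)\;\le\;g(k,q)\;\le\;
  C\,B(t)\,q^{1/n}+\omega(t)\,t .
$$
In particular, if $q^{1/n}\ge(\log 3t)^2$, then
\begin{equation}\label{EqOrder}
  g(k,q)\asymp\delta(k,q)\asymp B(t)\,q^{1/n}.
\end{equation}
\end{theorem}

Our second result treats the groups for which $q^{1/n}$ is bounded.

\begin{theorem}\label{Thm2}
If $n\ge\log q$, then
$$
  g(k,q)\ll\log q\cdot\left(\frac{\log 2n}{\log(2n/\log q)}\right)^{1/2}
  \ll\log q\,(\log\log 3q)^{1/2}.
$$
In particular, $g(k,q)\ll_\varepsilon\log q$ whenever
$t\ge(\log q)^{1+\varepsilon}$.
\end{theorem}

{\em Remarks}. 1. We always have $B(t)\ll n$, because $D(t)\ge t/n$. If
$\omega(t)$ is bounded, then $B(t)\asymp t$. If $t$ is the product of the primes
up to some bound, Mertens' estimates give $B(t)=t(\log t)^{-1/2+o(1)}$. Thus
small prime factors of $t$ lower the order of magnitude.

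2. If $\omega(t)\le w$, then \eqref{EqOrder} holds in the whole range
$n\le\log q$, with constants depending only on $w$. This is shown in Section
\ref{SecProof}.

3. The numbers $g$ and $\delta$ are compared in \cite{CCP,CoPi}. It does not
seem to be known whether $g\ll\delta$ in general. By \eqref{EqOrder}, this holds
for small subgroups.

4. Konyagin suggested that his exponent $2+\varepsilon$ should be
$1+\varepsilon$ (see \cite{Sh}). This follows from the two theorems. Indeed, by
the Weil bound we may assume $\log q\le4\log k$, and if $n<\log q$, then his
hypothesis gives $q^{1/n}=(\log k)^{o(1)}$ and $t\le(\log k)^{1+o(1)}$. Theorem
\ref{Thm2} goes further, as it reaches $O(\log q)$ for subgroups of
polylogarithmic size. The estimate of \cite{CoCi} does so only when
$\log t\gg\log q/\log\log q$. We do not claim that Theorem \ref{Thm2} is sharp
when $t$ is much larger than $\log q$.

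\medskip

Both results are deduced from statements on covering radii (Theorems
\ref{ThmIdeal} and \ref{ThmSubset}), which are formulated in Section
\ref{SecGeom}. The upper bounds depend on the recent subspace flatness theorem
of Wang and Xue \cite{WX}, quoted there as Theorem \ref{ThmWX}. The two halves
of Theorem \ref{ThmIdeal} occupy Sections \ref{SecLower} and \ref{SecUpper}. The
set required by Theorem \ref{ThmSubset} is built in Section \ref{SecCon}, and
Section \ref{SecProof} completes the proofs.

\section{A geometric reformulation}\label{SecGeom}

Let $\R^H$ be Euclidean space with orthonormal basis $(e_h)_{h\in H}$. We write
$|x|$ for the Euclidean norm and $|x|_1$ for the $\ell_1$-norm. The group $H$
acts orthogonally by $s\,e_h=e_{sh}$. Consider the surjection
$$
  \sigma:\Z^H\to\F_q,\qquad e_h\mapsto h,
$$
and its kernel $\Lambda$, which is $H$-invariant.

Choose a generator $h_0$ of $H$, and use it to identify $\Z^H$ with
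$\Z[x]/(x^t-1)$. Let $E\subseteq\R^H$ be the kernel of multiplication by the
cyclotomic polynomial $\Phi_t(x)$. It has dimension $n$ and corresponds to the
faithful characters of $H$. Every other character is trivial on a subgroup of
prime order, so $E^\perp$ is spanned by the indicator vectors of the cosets of
such subgroups. As $\Phi_t$ is irreducible, $E_\Q=E\cap\Q^H$ has no
$H$-invariant subspaces other than $0$ and itself.

The orthogonal projection $\Pi$ onto $E$ commutes with $H$. Its matrix is
\begin{equation}\label{EqPi}
  \Pi_{ij}=\tfrac1t\operatorname{Tr}_{\Q(\zeta)/\Q}(\zeta^{i-j})
  \qquad(i,j\in\Z/t\Z),
\end{equation}
where $\zeta$ is a primitive $t$th root of unity. We identify the lattice
$\Gamma=\Pi\Z^H$ with $\Z[x]/(\Phi_t)=\Z[\zeta]$. The discriminant of
$\Z[\zeta]$ has absolute value $(t/D(t))^n$. Hence, by \eqref{EqPi}, a nonzero
ideal $\ida\subseteq\Gamma$ of norm $N(\ida)$ satisfies
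\begin{equation}\label{EqDet}
  (\det\ida)^{1/n}=N(\ida)^{1/n}D(t)^{-1/2}.
\end{equation}
Since $\Phi_t(h_0)=0$, the map $\sigma$ factors through $\Gamma$. Thus
$\F_q=\Gamma/\idq$ for an ideal $\idq$ of norm $q$.

The \emph{covering radius} $\mu(K,M)$ of a convex body $K$ with respect to a
lattice $M$ of full rank is the least $\mu$ for which $\mu K+M$ is the whole
space. We consider the two polytopes
$$
  P=\conv\bigl(\{0\}\cup\{\Pi e_h\mid h\in H\}\bigr),\qquad
  P^\pm=\conv\{\pm\Pi e_h\mid h\in H\}.
$$
The idea of treating Waring's problem as a covering problem in the module
generated by the roots of unity is found in \cite{Bo,CCP,WW}. We need it in the
following form.

\begin{lemma}\label{LemTransfer}
We have $g(k,q)\le\mu(P,\idq)+\omega(t)t$ and
$\delta(k,q)\ge\mu(P^\pm,\idq)-n/2$.
\end{lemma}

\paragraph*{Proof.}
Let $a\in\F_q$ and $\mu=\mu(P,\idq)$. The coset of $\idq$ corresponding to $a$
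meets $\mu P$. So there are $w\in\Z^H$ and $y\in\R^H_{\ge0}$ with $\sigma(w)=a$,
$\Pi w=\Pi y$ and $|y|_1\le\mu$. Write $w-y=\sum_J c_J\mathbf 1_J$, where $J$
runs over the cosets of the subgroups of prime order. Since
$\sigma(\mathbf 1_J)=0$, we may subtract $\sum_J\lfloor c_J\rfloor\mathbf 1_J$
from $w$ and assume $0\le c_J<1$. Then $w$ has nonnegative entries and
$|w|_1\le\mu+\omega(t)t$.

For the second claim, note that $n$ of the vectors $\Pi e_h$ form a basis of
$\Gamma$, so that $E=\Gamma+\frac n2P^\pm$. Moreover,
$\Gamma\subseteq\idq+\delta(k,q)P^\pm$.
\proofend

\begin{prob}
How large are $\mu(P,\ida)$ and $\mu(P^\pm,\ida)$ for an ideal $\ida$ of
$\Z[\zeta]$?
\end{prob}

Up to an absolute constant, the answer depends only on $t$ and the norm.

\begin{theorem}\label{ThmIdeal}
For every $t\ge1$ and every nonzero ideal $\ida$ of $\Z[\zeta]$, we have
$$
  \mu(P,\ida)\asymp\mu(P^\pm,\ida)\asymp B(t)\,N(\ida)^{1/n}.
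$$
\end{theorem}

For large $t$, the term $\omega(t)t$ in Lemma \ref{LemTransfer} is too
expensive, and we use only some of the $k$th powers. For $X\subseteq H$, let
$\Lambda_X=\Lambda\cap\Z^X$, and let $\Delta_X\subseteq\R^X$ be the simplex with
vertices $0$ and $e_h$, $h\in X$. When $n\ge\log q$, put
\begin{equation}\label{EqR}
  L=\log q,\qquad r=\left\lfloor\frac{\log n}{\log(2n/L)}\right\rfloor+1.
\end{equation}

\begin{theorem}\label{ThmSubset}
If $n\ge L$, then there is a set $X\subseteq H$ with $\sigma(\Z^X)=\F_q$ and
$$
  \mu(\Delta_X,\Lambda_X)\le|X|+O(L\sqrt r\,).
$$
\end{theorem}

Two tools are common to both proofs. A \emph{lattice projection of rank $d$} for
$M$ is an orthogonal projection $\pi$ onto a subspace of dimension $d$ whose
kernel is spanned by vectors of $M$. It satisfies
$\det\pi M=\det M/\det(M\cap\ker\pi)$. The following result, from a preprint of
December 2026, settles a problem of Kannan and Lov\'asz \cite{KL}.

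\begin{theorem}[Wang and Xue {\cite[Theorem 1.2]{WX}}]\label{ThmWX}
Let $K$ be a convex body and $M$ a lattice of full rank in $\R^N$. Let
$\rho_1\ge\dots\ge\rho_N>0$ be such that
$$
  \det\pi M\le\rho_d^{\,d}\;d!\,\vol_d(\pi K)
$$
for $1\le d\le N$ and all lattice projections $\pi$ of rank $d$. Then
$\mu(K,M)\le\rho_1+\sum_{d=1}^N\rho_d$.
\end{theorem}

The second tool underlies the theory of semistable lattices of Stuhler \cite{St}
and Grayson \cite{Gr}. For a subgroup $R$ of a lattice, let $\det R$ be its
covolume in its span $\R R$, with $\det 0=1$. Only finitely many subgroups have
determinant below a given bound. Any two subgroups $R,R'$ satisfy
\begin{equation}\label{EqSub}
  \frac{\det(R+R')}{\det R'}\le\frac{\det R}{\det(R\cap R')}.
\end{equation}
To see this, multiply both sides by the order of the torsion subgroup of
$(R+R')/R'\cong R/(R\cap R')$. They become the determinants of the orthogonal
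projections of $R$ along $\R R'$ and along $\R(R\cap R')$. These lattices have
equal rank, and the first is an orthogonal projection of the second.

\section{Lower bounds}\label{SecLower}

The lower bound in Theorem \ref{ThmIdeal} is a comparison of volumes.

\begin{prop}\label{PropLower}
We have $\mu(P^\pm,\ida)\gg B(t)N(\ida)^{1/n}$.
\end{prop}

\paragraph*{Proof.}
By a theorem of B\'ar\'any and F\"uredi \cite{BF}, Carl and Pajor \cite{CaPa},
and Gluskin \cite{Gl}, any $t\ge n$ unit vectors $v_i\in\R^n$ satisfy
$$
  \vol_n(\conv\{\pm v_1,\dots,\pm v_t\})^{1/n}\ll\frac{\sqrt{\log(2t/n)}}{n}.
$$
By \eqref{EqPi} we have $|\Pi e_h|^2=n/t$, and so
$\vol_n(P^\pm)^{1/n}\ll(\log(2t/n)/(tn))^{1/2}$. A covering has density at least
$1$, which means that $\mu(P^\pm,\ida)^n\vol_n(P^\pm)\ge\det\ida$. Now use
\eqref{EqDet}.
\proofend

\section{Upper bounds}\label{SecUpper}

To apply Theorem \ref{ThmWX}, we must show that projections of $\ida$ have small
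determinant and that projections of $P$ have large volume. The first statement
is the familiar fact that a lattice with a rationally irreducible group of
isometries is semistable. For Euclidean covering radii of semistable lattices,
see \cite{RS}.

\begin{lemma}\label{LemStable}
Every lattice projection $\pi$ of rank $d$ for $\ida$ satisfies
$\det\pi\ida\le(\det\ida)^{d/n}$.
\end{lemma}

\paragraph*{Proof.}
For a subgroup $R\subseteq\ida$, put $f(R)=\log\det R-\frac{\rk R}n\log\det\ida$.
By \eqref{EqSub}, we have $f(R+R')+f(R\cap R')\le f(R)+f(R')$. Hence the finitely
many minimisers of $f$ are closed under addition, and there is a largest one. It
is $H$-invariant, so its rank is $0$ or $n$, and in both cases its value is
nonnegative. Thus $f\ge0$. Apply this to $R=\ida\cap\ker\pi$.
\proofend

\medskip

In the rest of this section, $\lambda=t/n$. We regard the orthogonal projection
$\pi$ onto a subspace $W\subseteq E$ as a matrix $(\pi_{ij})$ acting on $\R^H$,
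so that $\pi\Pi=\pi$. The next lemma contains all the arithmetic that we need.

\begin{lemma}\label{LemFourth}
We have $\sum_{i,j}\pi_{ij}^4\ll t\lambda^{-4}$.
\end{lemma}

\paragraph*{Proof.}
The matrices $\pi$, $\Pi$ and $\Pi-\pi$ are positive semidefinite. By Schur's
product theorem, so is the matrix with entries
$$
  \Pi_{ij}^4-\pi_{ij}^4=(\Pi_{ij}-\pi_{ij})
  (\Pi_{ij}^3+\Pi_{ij}^2\pi_{ij}+\Pi_{ij}\pi_{ij}^2+\pi_{ij}^3).
$$
The sum of its entries is therefore nonnegative, and it suffices to treat $\Pi$.
If $\zeta^j$ has order $s$, then its trace is $\pm n/\varphi(s)$ for squarefree
$s$, and $0$ otherwise. For each $s\mid t$ there are $\varphi(s)$ such $j$. By
\eqref{EqPi},
$$
  \sum_{i,j}\Pi_{ij}^4=t\lambda^{-4}\prod_{\ell\mid t}
  \left(1+\frac1{(\ell-1)^3}\right),
$$
and the product is bounded.
\proofend

\begin{prop}\label{PropVolume}
If $W\subseteq E$ has dimension $d\ge1$, then
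$$
  \vol_d(\pi P)^{1/d}\gg\left(\frac{\log2\lambda}{td}\right)^{1/2}
  \left(\frac dn\right)^{1/4}.
$$
\end{prop}

\paragraph*{Proof.}
Let $K=\pi P^\pm$. Since $K\subseteq\pi P-\pi P$, the Rogers--Shephard
inequality \cite{RoSh} gives $\vol_d K\le4^d\vol_d(\pi P)$. So it suffices to
bound $\vol_dK$. The body $K$ is the unit ball of the norm
$$
  \|x\|=\min\{|y|_1 \mid y\in\R^H,\ \pi y=x\}
$$
on $W$, and $\|x\|\le|x|_1\le\sqrt t\,|x|$.

Let $G$ be a standard Gaussian vector in $W$. Its density is at most $1$, and it
lies in $2\Ex\|G\|\cdot K$ with probability at least $1/2$. Hence
$(\vol_dK)^{1/d}\ge1/(4\Ex\|G\|)$. The trivial estimate $\Ex\|G\|\le\sqrt{td}$
now proves the Proposition if $\lambda<3$ or $n/d>(\log2\lambda)^2$. We may
therefore assume that
\begin{equation}\label{EqRange}
  \lambda\ge3,\qquad n/d\le(\log2\lambda)^2 .
\end{equation}
With $\tau=\sqrt{\log\lambda}\ge1$, it remains to show that
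$\Ex\|G\|\ll\sqrt{td}/\tau$. We do this by rebuilding $G$, up to a small error,
from its unusually large coordinates.

Let $Z$ be a standard normal variable, and put
$$
  b=\Ex\bigl(|Z|\,1_{|Z|>\tau}\bigr),\qquad
  F(z)=b^{-1}\operatorname{sign}(z)\,1_{|z|>\tau}.
$$
Then $b\ge\frac12e^{-\tau^2/2}=\frac12\lambda^{-1/2}$ and
$\Pr(|Z|>\tau)\le b/\tau$. It follows that
$$
  \Ex\,ZF(Z)=1,\qquad \Ex|F(Z)|\le1/\tau,\qquad \Ex F(Z)^2\le2\sqrt\lambda .
$$
The function $F_1(z)=F(z)-z$ is odd and orthogonal to $z$ with respect to
Gaussian measure. Its coefficients $a_m$ in the orthonormal Hermite basis
therefore vanish for $m<3$, and $\sum a_m^2=\Ex F(Z)^2-1\le2\sqrt\lambda$. If
$Z,Z'$ are jointly Gaussian standard variables with correlation $\theta$,
Mehler's formula gives
\begin{equation}\label{EqMehler}
  |\Ex F_1(Z)F_1(Z')|=\Bigl|\sum_{m\ge3}a_m^2\theta^m\Bigr|
  \le2\sqrt\lambda\,|\theta|^3 .
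\end{equation}

The coordinates $G_i$ of $G$ have covariance matrix $(\pi_{ij})$. Write
$w_i=\pi_{ii}$, so that $\sum w_i=d$, and let
$I=\{i\mid w_i\ge d/(t\tau^2)\}$. Define $y\in\R^H$ by
$$
  y_i=\begin{cases}\sqrt{w_i}\,F(G_i/\sqrt{w_i})&\text{ if } i\in I;\\
                   G_i&\text{ if } i\notin I.\end{cases}
$$
By the Cauchy--Schwarz inequality,
$$
  \Ex|y|_1\le\frac1\tau\sum_{i\in I}\sqrt{w_i}+\sum_{i\notin I}\sqrt{w_i}
  \le\frac{2\sqrt{td}}\tau .
$$
The vector $v=y-G$ is supported on $I$, where
$v_i=\sqrt{w_i}\,F_1(G_i/\sqrt{w_i})$. By \eqref{EqMehler} and Lemma
\ref{LemFourth},
\begin{align*}
  \Ex|\pi v|^2=\sum_{i,j\in I}\pi_{ij}\,\Ex\,v_iv_j
  &\le2\sqrt\lambda\sum_{i,j\in I}\frac{\pi_{ij}^4}{w_iw_j}\\
  &\ll\sqrt\lambda\left(\frac{t\tau^2}d\right)^2\frac t{\lambda^4}
  =\frac{\tau^4(n/d)^3}{\sqrt\lambda}\,d .
\end{align*}
In view of \eqref{EqRange}, this is $O(d/\tau^2)$. Since $G=\pi y-\pi v$, we
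conclude that
$\Ex\|G\|\le\Ex|y|_1+\sqrt t\;\Ex|\pi v|\ll\sqrt{td}/\tau$.
\proofend

\begin{prop}\label{PropUpper}
We have $\mu(P,\ida)\ll B(t)N(\ida)^{1/n}$.
\end{prop}

\paragraph*{Proof.}
Combine Lemma \ref{LemStable}, \eqref{EqDet}, Proposition \ref{PropVolume} and
the bound $(d!)^{1/d}\ge d/e$. They show that Theorem \ref{ThmWX} applies to $P$
and $\ida$ with
$$
  \rho_d=C_0\,B(t)\,N(\ida)^{1/n}\,n^{-1/4}d^{-3/4},
$$
for an absolute constant $C_0$. Finally, $\sum_{d\le n}d^{-3/4}\le4n^{1/4}$.
\proofend

\section{Construction of a small set of powers}\label{SecCon}

Throughout this section we assume $n\ge L$, with $L$ and $r$ as in \eqref{EqR}.
We look for a set $X$ of $O(rL)$ elements of $H$ such that all projections of
$\Lambda_X$ have small determinant. Such a set is in general not invariant under
$H$, so the proof of Lemma \ref{LemStable} is not available. We first select a
set greedily, and then join $r$ of its multiplicative translates.

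\subsection{Optimal groups of relations}

\begin{defi}
Let $S\subseteq H$ and $a>0$. The \emph{cost} of a subgroup
$R\subseteq\Lambda_S$ is
$$
  c_a(R,S)=\log\det R+a\,(|S|-\rk R).
$$
We denote the least cost by $m_a(S)$, and call $R$ \emph{$a$-optimal for $S$} if
it has this cost.
\end{defi}

A subgroup of $\Z^S$ has determinant at least $1$, and $\Lambda_S$ has index at
most $q$ in $\Z^S$. Hence $0\le m_a(S)\le L$. If $R$ is $a$-optimal for $S$ and
$s\in H$, then $sR$ is $a$-optimal for $sS$.

\begin{lemma}\label{LemAbsorb}
Let $S\subseteq X\subseteq H$, and let $R'$ be $(a+1)$-optimal for $X$. Then the
span of $R'$ contains
\begin{enumerate}
\item[\rm(i)] every subgroup $R\subseteq\Lambda_S$ with $c_a(R,S)<m_a(S)+1$;
\item[\rm(ii)] every $v\in\Lambda_X$ with $\dist(v,\R R')<e^{a+1}$.
\end{enumerate}
\end{lemma}

\paragraph*{Proof.}
For (i), let $j=\rk(R+R')-\rk R'=\rk R-\rk(R\cap R')$. We compare the cost of
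$R'$ with that of $R+R'$, and the cost of $R$ with that of $R\cap R'$. Together
with \eqref{EqSub}, this gives
$$
  (a+1)j\le\log\frac{\det(R+R')}{\det R'}
  \le\log\frac{\det R}{\det(R\cap R')}<aj+1 .
$$
So $j=0$. For (ii), if $v$ were outside the span, then $R'+\Z v$ would cost less
than $R'$.
\proofend

\begin{lemma}\label{LemGreedy}
There are a set $S\subseteq H$ with $|S|\le4L$, a $2$-optimal group $R$ for $S$,
and vectors $v_h\in\Lambda\cap(e_h+\Z^S)$ for $h\in H\setminus S$, such that
$\dist(v_h,\R R)<2$ for all these $h$.
\end{lemma}

\paragraph*{Proof.}
Start from the empty set, and keep adding an element that increases $m_1$ by at
least $1/4$ for as long as one exists. We arrive at a set $S$ with $|S|\le4L$ and
$$
  m_1(S\cup\{h\})<m_1(S)+\tfrac14\qquad\text{for all }h\notin S.
$$
Let $R$ be $2$-optimal for $S$. Fix $h\notin S$, let $R_h$ be $1$-optimal for
$S\cup\{h\}$, and put $R_h'=R_h\cap\Z^S$. If $R_h=R_h'$, then the cost of $R_h$
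would be at least $m_1(S)+1$. So $R_h=R_h'\oplus\Z v_h$, where the
$h$-coordinate $\nu$ of $v_h$ is a positive integer. We now have
$$
  c_1(R_h',S)+\log\dist(v_h,\R R_h')=m_1(S\cup\{h\})<m_1(S)+\tfrac14 .
$$
The first term is at least $m_1(S)$, and the distance is at least $\nu$. It
follows that the distance is less than $e^{1/4}<2$, that $\nu=1$, and that
$c_1(R_h',S)<m_1(S)+1$. By Lemma \ref{LemAbsorb}(i) with $X=S$ and $a=1$, the
span of $R$ contains $R_h'$. Hence $\dist(v_h,\R R)<2$.
\proofend

\subsection{Translates}

We will need that translates of a subspace of $E_\Q$ can be made to meet in
small dimension.

\begin{lemma}\label{LemMeet}
For any subspaces $A,A_0$ of $E_\Q$, there is an $s\in H$ with
$$
  \dim(A\cap sA_0)\le\frac{\dim A\,\dim A_0}n .
$$
\end{lemma}

\paragraph*{Proof.}
Fix $A_0$, and consider
$$
  f(A)=\frac{\dim A\,\dim A_0}n-\frac1t\sum_{s\in H}\dim(A\cap sA_0).
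$$
This function is $H$-invariant, and it satisfies
$f(A+A')+f(A\cap A')\le f(A)+f(A')$. As in Lemma \ref{LemStable}, it has a
largest minimiser, which must be $0$ or $E_\Q$. It vanishes at both, so $f\ge0$.
\proofend

\begin{prop}\label{PropSubset}
There is a set $X\subseteq H$ with $|X|\le5rL$ and $m_3(X)=L$.
\end{prop}

\paragraph*{Proof.}
Take $S$, $R$ and $v_h$ from Lemma \ref{LemGreedy}. Let $V\subseteq\Q^H$ be the
space spanned by $R$ and all the $v_h$, and let $W$ be its orthogonal complement
in $\Q^H$. Then
$$
  \dim W=|S|-\rk R\le\tfrac12m_2(S)\le L/2 .
$$
Apply Lemma \ref{LemMeet} repeatedly with $A_0=\Pi W$. We obtain
$s_1=1,s_2,\dots,s_r\in H$ such that $\bigcap_is_i\Pi W$ has dimension at most
$n(L/(2n))^r$, which is less than $1$ by \eqref{EqR}. Therefore
\begin{equation}\label{EqMeet}
  s_1W\cap\dots\cap s_rW\subseteq E^\perp .
\end{equation}
Choose $Y\subseteq H$ with $|Y|\le rL/2$ such that a vector of
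$s_1W+\dots+s_rW$ is determined by its coordinates in $Y$. Put
$$
  X=Y\cup s_1S\cup\dots\cup s_rS,
$$
so that $|X|\le5rL$. Let $R'$ be $3$-optimal for $X$, and let $U$ be its span
over $\Q$.

We first show that
\begin{equation}\label{EqInside}
  s_iV\cap\Q^X\subseteq U\qquad(1\le i\le r).
\end{equation}
The space on the left is spanned by $s_iR$ and by those $s_iv_h$ for which
$s_ih\in X$. Lemma \ref{LemAbsorb}(i) with $a=2$ gives $s_iR\subseteq U$. Each of
these $s_iv_h$ is then at distance less than $2$ from the span of $R'$, and so
it lies in $U$ by Lemma \ref{LemAbsorb}(ii).

Next, let $u\in\Q^X$ be orthogonal to $U$. By \eqref{EqInside}, for each $i$ the
vector $u$ is the restriction to $X$ of some $u_i\in s_iW$. The $u_i$ agree on
$Y$, so they are all equal. By \eqref{EqMeet}, we conclude that $u$ is the
restriction of a vector $u_1$ orthogonal to both $V$ and $E$.

Now let $\alpha\in\F_q$. The group $\Z^H\cap E$ contains all multiples of
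$(x^t-1)/\Phi_t(x)$. This polynomial does not vanish at $h_0$, because $x^t-1$ is
separable over $\F_q$. Hence $\alpha=\sigma(z)$ for some $z\in\Z^H\cap E$. The
vector
$$
  z'=z-\sum_{h\notin S}z_hv_h
$$
lies in $\Z^S\cap(E+V)$, and $\sigma(z')=\alpha$. By the previous paragraph it is
orthogonal to every $u\in\Q^X$ that is orthogonal to $U$. So $z'\in U$.

Thus $\sigma$ maps $\Z^X\cap U$ onto $\F_q$. The group $R'$ has finite index in
the kernel of this map, so $\det R'\ge q\det(\Z^X\cap U)\ge q$. It follows that
$m_3(X)=L$.
\proofend

\section{Proof of Theorems \ref{ThmIdeal}, \ref{ThmSubset}, \ref{Thm1}, and
\ref{Thm2}}\label{SecProof}

\paragraph*{Proof of Theorem \ref{ThmIdeal}.}
Since $P\subseteq P^\pm$, we have $\mu(P^\pm,\ida)\le\mu(P,\ida)$. Now use
Propositions \ref{PropLower} and \ref{PropUpper}.
\proofend

\paragraph*{Proof of Theorem \ref{ThmSubset}.}
Take $X$ from Proposition \ref{PropSubset}, and let $N=|X|\le5rL$. From
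$m_3(X)=L$ we get $\det\Lambda_X=q$, so that $\sigma(\Z^X)=\F_q$.

Let $\pi$ be a lattice projection of rank $d$ for $\Lambda_X$. The group
$\Lambda_X\cap\ker\pi$ has cost at least $L$, which means that
$\det\pi\Lambda_X\le e^{3d}$. By the Cauchy--Binet formula, the squared
determinants of the $d$-element subfamilies of $(\pi e_h)_{h\in X}$ add up to
$1$. Hence
$$
  d!\,\vol_d(\pi\Delta_X)\ge\binom Nd^{-1/2}\ge\left(\frac d{eN}\right)^{d/2}.
$$
Moreover, $\pi\Delta_X$ contains a $d$-simplex with vertices in $\pi\Z^X$, so
that
$$
  d!\,\vol_d(\pi\Delta_X)\ge\det\pi\Z^X\ge q^{-1}\det\pi\Lambda_X .
$$
Theorem \ref{ThmWX} therefore applies with
$\rho_d=\min\{e^{7/2}(N/d)^{1/2},\,q^{1/d}\}$. We use the first expression for
$d\le L$ and for the extra term $\rho_1$. For $d>L$ we use
$q^{1/d}\le1+2L/d$. This yields
$$
  \mu(\Delta_X,\Lambda_X)\le O(\sqrt{NL}\,)+N+2L\sum_{L<d\le5rL}\frac1d
  =N+O(L\sqrt r\,),
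$$
as claimed.
\proofend

\paragraph*{Proof of Theorem \ref{Thm1} and of Remark 2.}
The first assertion follows from Lemma \ref{LemTransfer} and Theorem
\ref{ThmIdeal}, applied to $\ida=\idq$. Write $\Psi=B(t)q^{1/n}$ and
$\delta=\delta(k,q)$.

Suppose that $q^{1/n}\ge(\log3t)^2$. We split the primes dividing $t$ at
$\log3t$ and use Mertens' estimates. This gives $D(t)\ll\log3t$ and
$t/n\ll1+\log\log3t$. Hence $\Psi\gg t(\log3t)^{4/3}$. Since
$\omega(t)\ll\log3t$, we obtain $g(k,q)\ll\Psi$. If $t$ exceeds an absolute
constant, then $n\le c\Psi$, and so $\delta\ge c\Psi/2$. For the remaining $t$ we
have $c\Psi\le\delta+n/2\ll\delta$, because $\delta\ge1$. This proves
\eqref{EqOrder}.

Suppose instead that $\omega(t)\le w$ and $n\le\log q$. Then
$B(t)\asymp_w n\asymp_w t$, so $g(k,q)\ll_w\Psi$. For $0<\theta<1$ we have
$$
  e^n\le q\le\#\{x\in\Z^H\mid |x|_1\le\delta\}
  \le\theta^{-\delta}\left(\frac{1+\theta}{1-\theta}\right)^t .
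$$
Taking $\theta$ small in terms of $w$, we find $\delta\gg_w n$. Therefore
$c\Psi\le\delta+n/2\ll_w\delta$.
\proofend

\paragraph*{Proof of Theorem \ref{Thm2}.}
Take $X$ from Theorem \ref{ThmSubset}, and write $\mu=\mu(\Delta_X,\Lambda_X)$.
We argue as Kannan \cite{Ka} does for the Frobenius problem. Let
$a=\sigma(z)$ with $z\in\Z^X$, and let $0<\eta<1$. There is a $v\in\Lambda_X$
with $z-v+\eta\mathbf 1_X\in\mu\Delta_X$. The entries of the integer vector $z-v$
exceed $-1$, so they are nonnegative, and their sum is at most $\mu-\eta|X|$.
Letting $\eta$ tend to $1$, we obtain
$$
  g(k,q)\le\mu-|X|\ll L\sqrt r .
$$
By \eqref{EqR},
$$
  r\ll\frac{\log2n}{\log(2n/L)}=1+\frac{\log L}{\log(2n/L)}\ll\log\log3q ,
$$
which gives both displayed bounds of the Theorem.

Finally, suppose $t\ge L^{1+\varepsilon}$. If $q$ is large in terms of
$\varepsilon$, then $n\ge L^{1+\varepsilon/2}$, and hence $r\ll_\varepsilon1$.
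For the finitely many other $q$ there is nothing to prove.
\proofend

\end{document}
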